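# Friction, classical chaos and tunneling in a mixed quantum-classical system: a sharp threshold at the barrier frequency

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine analytically how friction affects tunneling through a parabolic barrier coupled to a driven classical double-well oscillator. Earlier numerical work associated enhancement with chaotic motion and suppression with regular motion. We prove that chaos does not fix the sign. For a slow or strongly damped oscillator we derive a formula, uniform in friction and coupling, that gives the sign from the initial data. At weak coupling we find a sharp threshold. The response to weak friction is linear if the Lyapunov exponent is below the barrier frequency. Above it, friction enhances and suppresses tunneling in infinite alternation, for almost every orbit and all but countably many barrier frequencies.

PACS numbers: 05.45.-a, 03.65.Xp, 03.65.Sq

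## I. Introduction

Mixed quantum-classical models offer a simple way to bring dissipation into quantum dynamics. Friction acts on a classical coordinate and reaches the quantum system through the coupling [1]. If the classical coordinate is also nonintegrable, one can study tunneling, dissipation and chaos together. The effects of dissipation [2] and of chaos [3] on tunneling each have a large literature.

Bag, Gupta and Ray [4] coupled an inverted harmonic barrier in this way to the driven double well of Lin and Ballentine [5]. From three chaotic and three regular trajectories they concluded that friction enhances tunneling when the classical subsystem is chaotic and suppresses it when the subsystem is regular.

Exact results for the parabolic barrier are available for linear environments. Ford, Lewis and O'Connell showed that passive linear dissipation reduces tunneling below the barrier, with blackbody radiation an exception because of mass renormalization [6]. Oscillator baths and Lindblad damping have been solved [7], as have prescribed driving forces [8]. These solutions do not cover a nonlinear environment that reacts to the particle. Dissipative chaotic tunneling in the quantum double well has been studied with numerical master equations [9].

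Here we treat the model of [4] with its full nonlinearity and feedback. The tunneling probability depends on one exponentially weighted average of the classical trajectory. Such averages are familiar from driven barriers [8] and from transition state theory [10]. We obtain two results about this average.

The first is a formula for a slow or strongly damped subsystem. It gives the signs reported in [4], traces them to the initial force, and shows that at strong friction the sign is the same for chaotic and regular orbits. The second is a threshold for the influence of chaos, valid at every drive amplitude.

The comparison of a decay rate with a Lyapunov exponent is known from Weierstrass-type invariant graphs and generalized synchronization [11]. There it governs smoothness in the *initial condition*, mainly for uniformly hyperbolic dynamics. Exceptional decay rates also occur in that theory [12]. That single chaotic trajectories may lack linear response goes back to van Kampen [13]. Our theorem concerns dependence on *friction* and establishes the alternation of sign. It assumes neither uniform hyperbolicity nor any nondegeneracy of the perturbation.

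## II. The model and its long-time dynamics

We use the scaled variables of [4], with time $\tau$ in units of the inverse barrier frequency $1/\omega_0$. The particle has Hamiltonian $\frac12(\hat p^2-\hat x^2)+\chi s\hat x$, with $\chi>0$. Its mean position $X=\langle\hat x\rangle$ and the classical coordinate $s$ obey

$$X''=X-\chi s,\qquad s''+\Gamma s'=\Omega^2f(s,\tau)-\Omega\chi X,\tag{1}$$

$$f(s,\tau)=2Bs-4As^3-G\cos(\Omega_1\tau+\theta).\tag{2}$$

Here $\Gamma\ge0$ is the friction, $\Omega$ is the well frequency divided by $\omega_0$, and $\Omega_1=\nu\Omega$. The constants $A,B,\nu>0$ and $G,\theta$ are arbitrary. Reference [4] takes $A=0.002$, $B=0.25$, $G=0.63$ and $\theta=0$.

Initially $s=s_0$ and $s'=\Omega p_0$. The packet is the minimum-uncertainty Gaussian with $\langle\hat x\rangle=-\sqrt{2\epsilon}$, $\langle\hat p\rangle=0$ and both variances equal to $1/2$. The Heisenberg equations give

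$$2e^{-\tau}\hat x(\tau)=\hat x+\hat p+e^{-2\tau}(\hat x-\hat p)-\chi\int_0^\tau(e^{-\sigma}-e^{\sigma-2\tau})s(\sigma)\,d\sigma.\tag{3}$$

Since $X$ generally grows like $e^\tau$, it eventually drives $s$ out of the double well. We first bound this growth. Put

$$M(\tau)=|X(0)|+|X'(0)|+\chi\int_0^\tau e^{-\sigma}|s|\,d\sigma,$$

so that $|X|,|X'|\le Me^\tau$.

**Lemma.** For all $\Gamma,\chi\ge0$,

$$|s(\tau)|\le C\left[1+(\Omega\tau)^{1/3}+(\chi M(\tau)e^\tau/\Omega)^{1/3}\right],\tag{4}$$

where $C$ depends only on $A,B,G,\nu$ and a bound on $|s_0|+|p_0|$. Solutions exist for all $\tau\ge0$, and $M$ is bounded.

*Proof.* Let $F=G\cos(\Omega_1\tau+\theta)+\chi X/\Omega$ and

$$W=\frac{s'^2}{2\Omega^2}+As^4-Bs^2+sF.$$

Equation (1) gives $W'\le|s||F'|$. Let $S=\max_{[0,\tau]}|s|$ and $H=|F(0)|+\int_0^\tau|F'|$. Evaluating $W$ where $|s|=S$, we find

$$AS^4-BS^2\le C+2SH.$$

Since $H\le|G|(1+\Omega_1\tau)+\chi Me^\tau/\Omega$, this proves (4).

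Inserting (4) into the definition of $M$ gives $M\le C'(1+M^{1/3})$. The constant $C'$ is independent of $\tau$ and $\Gamma$, and locally uniform in $\Omega>0$ and $\chi\ge0$. Thus $M$ is bounded. The bound on $W$ then controls $s'$ on finite intervals, which excludes blow-up. ∎

## III. The tunneling probability and its dependence on friction

Let $T$ be the limit, as $\tau\to\infty$, of the probability of finding the particle beyond a fixed point. The quantity used in [4] differs from $T$ by a constant independent of the classical subsystem.

By the Lemma, the integral

$$L=\int_0^\infty e^{-\tau}s(\tau)\,d\tau$$

converges, and (3) tends in distribution to $\hat x+\hat p-\chi L$. As $\hat x+\hat p$ has unit variance,

$$T=\Phi(Z),\qquad Z=-\sqrt{2\epsilon}-\chi L,\tag{5}$$

where $\Phi$ is the standard normal distribution function. This is the known formula for a prescribed force [8]. The Lemma shows that it remains valid with feedback.

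Let $L_0(\Gamma)$ be the value of $L$ for the uncoupled subsystem. By (4) and dominated convergence, $L\to L_0$ as $\chi\to0$. Hence

$$T(\Gamma)-T(0)=\frac{\chi e^{-\epsilon}}{\sqrt{2\pi}}\,E(\Gamma)+o(\chi),\qquad E(\Gamma)=L_0(0)-L_0(\Gamma).\tag{6}$$

The substitution $(s,\theta)\to(-s,\theta+\pi)$ maps uncoupled solutions to uncoupled solutions. It preserves the Lyapunov exponent and reverses $E$. So every chaotic orbit on which friction enhances tunneling at first order in $\chi$ has an equally chaotic twin on which friction suppresses it. The same holds for regular orbits.

This leaves two questions:

(i) What determines the sign of the effect?

(ii) When does chaos matter, and what does it do?

### A. A slow or strongly damped subsystem

Define

$$m=1+\Gamma,\qquad Z_*=-\sqrt{2\epsilon}-\chi s_0,\qquad \bar f=\int_0^\infty e^{-\tau}f(s_0,\tau)\,d\tau,\qquad \Lambda=\ln\frac{m^{3/2}}{\Omega^2\chi}.$$

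Thus $\Phi(Z_*)$ is the transmission when $s$ is frozen.

**Theorem 1.** Uniformly for all $\Gamma\ge0$, and for $\Omega>0$, $\chi>0$ and initial data in bounded sets,

$$Z=Z_*+\frac{\chi\Omega}{m}\left[-p_0-\Omega\bar f+\frac{\chi Z_*\Lambda}{2}+O\!\left(\chi+\frac{\Omega^2(|p_0|+\Omega)}{m}\right)\right].\tag{7}$$

*Proof.* Put

$$a=\Omega/m,\qquad \kappa=\Omega^2/m,\qquad b=a(|p_0|+\Omega),\qquad d=a\chi+b\kappa.$$

Then $a\le\kappa^{1/2}\le\Omega$, $\ \kappa\le b\le C\kappa^{1/2}$ and $e^{-\Lambda}=a\chi\kappa^{1/2}$. We must show that

$$L=s_0+a(p_0+\Omega\bar f)-\tfrac12a\chi Z_*\Lambda+O(d).\tag{8}$$

If $\kappa$ is bounded below, so are $\Omega$ and $d$, and (8) follows from the Lemma. We therefore take $\kappa$ small and set $\tau_1=\min\{\Lambda,\,6\ln(1/\kappa)\}$. Checking the two possible values of $\tau_1$ gives

$$a\chi(\Lambda-\tau_1)+be^{-\tau_1/2}+(1+\tau_1)e^{-\tau_1}+(\chi/\Omega)^{1/3}e^{-2\tau_1/3}\le Cd.\tag{9}$$

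For $\tau_1=\Lambda$, the last term equals $a\chi$ and the second is at most $a\chi+b^2\kappa^{1/2}$. In the other case every term is $O(\kappa^2)$.

Write $y=s-s_0$ and $Y=e^{-\tau}|y|$. Assume for the moment that $M\le M(0)+\chi|s_0|+1$. By (4) and (9),

$$\int_{\tau_1}^\infty Y\,d\tau\le Cd.\tag{10}$$

Let $R=\Omega^2f(s,\tau)-\Omega\chi X$ and $g(\tau)=\int_0^\tau e^{-\Gamma\sigma}d\sigma$. Then

$$y=\Omega p_0g+g*R,\qquad 0\le g\le\frac{1+\tau}{m},\qquad\int_0^\infty e^{-\tau}g\,d\tau=\frac1m.\tag{11}$$

From (4),

$$\kappa|f(s,\tau)-f(s_0,\tau)|\le Cr|y|,\qquad r(\tau)=\kappa(1+\tau)+e^{2(\tau-\Lambda)/3}.$$

It follows that $e^{-\tau}|R|/m\le C(\kappa e^{-\tau}+a\chi+rY)$. With $J(\tau)=\int_0^\tau rY$, Eq. (11) yields

$$Y\le C(be^{-\tau/2}+a\chi+J).$$

Now $\int_0^{\tau_1}r\le C$ and $\int_0^{\tau_1}re^{-\tau/2}\le C(\kappa+e^{-\Lambda/2})$. Gronwall's inequality and (9) give

$$J(\tau_1)\le Cd,\qquad\int_0^{\tau_1}Y\le C\kappa^{1/2}(1+\tau_1).\tag{12}$$

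For small $\kappa$, (10) and (12) make $\chi\int Y<1/2$. By continuity, the assumed bound on $M$ therefore holds for all time.

Next, replace $R$ by zero for $\tau>\tau_1$ in (11). The resulting function agrees with $y$ up to $\tau_1$. Its weighted integral beyond $\tau_1$ is at most $C(be^{-\tau_1/2}+a\chi+J(\tau_1))=O(d)$. Taking its Laplace transform and using (9), (10) and (12), we get

$$L-s_0=ap_0+\frac1m\int_0^{\tau_1}e^{-\tau}R\,d\tau+O(d)=a(p_0+\Omega\bar f)-a\chi\int_0^{\tau_1}e^{-\tau}X\,d\tau+O(d).$$

The mean of (3), together with (12), gives

$$2e^{-\tau}X=Z_*+O\big(e^{-\tau}+\kappa^{1/2}(1+\tau_1)\big)\qquad(\tau\le\tau_1).$$

The last integral is thus $Z_*\tau_1/2+O(1)$. By (9) we may replace $\tau_1$ with $\Lambda$, which proves (8). ∎

Consider first a slow, weakly coupled subsystem released from rest. For fixed $\Gamma_1<\Gamma_2$, $p_0=0$ and $\chi\le\Omega\le1/2$, Eq. (7) gives

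$$Z(\Gamma_2)-Z(\Gamma_1)=\chi\Omega^2\left[\left(\frac1{m_1}-\frac1{m_2}\right)f(s_0,0)+O\!\left(\Omega+\frac{\chi\ln(1/\chi)}{\Omega}\right)\right].\tag{13}$$

Friction enhances tunneling when the initial force is positive and suppresses it when that force is negative. A positive force increases $s$, which opposes transmission, and friction delays this motion. For the six initial conditions of [4], the forces are:

| Orbit type in [4] | $s_0$ | $f(s_0,0)$ | Effect of friction in (13) |
|---|---|---|---|
| chaotic | $-11.31,\ -9.30,\ -8.80$ | $5.29,\ 1.15,\ 0.42$ | enhancement |
| regular | $-5.02,\ -4.52,\ -4.02$ | $-2.13,\ -2.15,\ -2.12$ | suppression |

All six signs agree with those reported. The chaotic points happen to lie to the left of the zero of the force near $s=-8.47$, and the regular points to its right. The larger frictionless transmission of the chaotic set follows in this regime from the term $-\chi s_0$ in $Z_*$. The text of [4] does not specify $\omega_0$, so we cannot assert that its computations lie in this regime.

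Now fix any $\Omega$, $\chi$ and initial condition, and let $\Gamma\to\infty$. Equation (7) becomes

$$Z=Z_*\left[1+\frac34\,\Omega\chi^2\,\frac{\ln\Gamma}{\Gamma}\right]+O(1/\Gamma).\tag{14}$$

In the tunneling regime $Z_*<0$, it follows that $T(c\Gamma)>T(\Gamma)$ for each $c>1$ and all sufficiently large $\Gamma$. This holds for every orbit. In particular, the suppression found for regular orbits must eventually turn into enhancement. The logarithm comes from the exponentially growing mean force, and so reflects the mean-field coupling to an unbounded parabola.

### B. The threshold for chaos

We turn to the weak-coupling response $E(\Gamma)$ at arbitrary $\Omega$. Measure time $t$ in drive periods, and put

$$\rho=2\pi/\Omega_1,\qquad\tau=\rho t,\qquad\gamma=\rho\Gamma.$$

Thus $\rho$ is the barrier frequency in the new units. The uncoupled subsystem obeys

$$\ddot s+\gamma\dot s=(2\pi/\nu)^2\left[2Bs-4As^3-G\cos(2\pi t+\theta)\right],\qquad L_0=\rho\int_0^\infty e^{-\rho t}s\,dt.\tag{15}$$

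The differential equation does not contain $\rho$. Let $P_\gamma$ be its time-one map on $z=(s,\dot s)$, and write $P=P_0$ and $z_n=P^nz$. The map $P$ is analytic and area preserving. All its orbits are bounded and enclosed by invariant curves [14], so its ergodic measures have compact support.

**Theorem 2.** Let $\mu$ be an ergodic invariant probability measure of $P$, with Lyapunov exponents $\pm\lambda$ ($\lambda\ge0$) and Kolmogorov–Sinai entropy $h$.

(a) If $\lambda<\rho$, then $E(\Gamma)/\Gamma$ has a finite limit as $\Gamma\downarrow0$ for $\mu$-almost every initial condition.

(b) Suppose $h>\rho$, and $\rho$ avoids a certain discrete subset of $(0,\lambda)$. Then for $\mu$-almost every initial condition and every $\alpha>\rho/\lambda$,

$$\limsup_{\Gamma\downarrow0}\frac{E(\Gamma)}{\Gamma^\alpha}=+\infty,\qquad\liminf_{\Gamma\downarrow0}\frac{E(\Gamma)}{\Gamma^\alpha}=-\infty.\tag{16}$$

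The exponent is sharp: $E=O(\Gamma^\alpha)$ for every $\alpha<\rho/\lambda$.

By Pesin's theorems [15], the set where $\lambda>0$ is, up to zero area, a countable union of ergodic components of area. On each component $h=\lambda$. For area there is therefore no gap between (a) and (b). Combining this with (6) gives our main conclusion.

**Corollary.** For all but countably many barrier frequencies, Lebesgue-almost every initial condition satisfies one of the following.

1. Its Lyapunov exponent is below the barrier frequency, and $E$ is differentiable at $\Gamma=0$.
2. Its exponent is above the barrier frequency, and (16) holds. For every $n$ there are then frictions $\Gamma_1>\dots>\Gamma_n>0$, as small as desired, such that the differences $T(\Gamma_i)-T(0)$ alternate in sign for all sufficiently small $\chi>0$.

The proof uses the following standard facts [15–17]. They hold almost everywhere, for each small $\delta>0$. The last three assume $\lambda>0$.

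* **(F1)** $\|DP^j(z_i)\|\le C(z)e^{\delta i+(\lambda+\delta)j}$ for $i,j\ge0$.
* **(F2)** There are measurable frames $U(w)$, with axes along the unstable and stable lines $E^u,E^s$, in which $DP=\mathrm{diag}(u,v)$. Here $\ln|u|$ and $-\ln|v|$ are within $\delta$ of $\lambda$. Also $\|U\|\le1$ and $\|U^{-1}\|\le\ell$, where $\ell(P^{\pm1}w)\le e^\delta\ell(w)$.
* **(F3)** Compact pieces of the unstable leaf $W^u(w)$ contract backward at every rate $\lambda'<\lambda$. Near $w$ the leaf is a graph over $E^u(w)$. This graph contains every $w'$ with $|P^{-j}w'-P^{-j}w|\le c\,e^{-(\lambda-\delta)j}$ for all $j\ge0$, if $c$ is small enough.
* **(F4)** One has $h\le\lambda$. The conditional measures $\mu^u$ on unstable leaves have local dimension $h/\lambda$, as do those on stable leaves. In particular, they have no atoms if $h>0$.

*Proof of (a) and of the upper bound.* The deviation $\Delta_n=P_\gamma^nz-z_n$ satisfies

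$$\Delta_{n+1}=DP(z_n)\Delta_n+O(\gamma+|\Delta_n|^2).$$

Suppose $|\Delta_i|\le K\gamma e^{(\lambda+2\delta)i}$ for $i<n$. Summing with (F1) gives

$$|\Delta_n|\le C\gamma e^{(\lambda+2\delta)n}\left[1+K^2\gamma e^{(\lambda+3\delta)n}\right].$$

With $K=2C$, the assumed bound thus holds up to a time $n_\gamma=(\lambda+3\delta)^{-1}\ln(1/\gamma)-O(1)$. By (4), later times contribute $O(\gamma^{\rho/(\lambda+4\delta)})$ to $E$.

If $\lambda<\rho$, this is $o(\gamma)$ for small $\delta$. Dominated convergence then allows differentiation under the integral in (15). If $\lambda>\rho$, the earlier times contribute $O(e^{-\rho n_\gamma})$, which proves the upper bound.

*Proof of (16).* We show that friction displaces the orbit along the unstable direction, that such displacements produce responses of both signs, and that these responses are attained.

**Step 1: friction has a nonzero unstable component.** Let $\psi$ solve the frictionless variational equation $\ddot\psi=q(t)\psi$, with nonzero initial vector in $E^s(z)$. It decays exponentially. The derivative $\varphi=\partial_\gamma s|_{\gamma=0}$ solves $\ddot\varphi=q\varphi-\dot s$ with zero initial data. Hence

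$$\lim_{t\to\infty}(\psi\dot\varphi-\dot\psi\varphi)=-D(z),\qquad D(z)=\int_0^\infty\psi\dot s\,dt.\tag{17}$$

We claim that $D\ne0$ almost everywhere.

For an arbitrary initial tangent vector with variational solution $\psi$, the integral $\int_j^{j+n}\psi\dot s\,dt$ defines an analytic one-form $\beta_{j,n}$ on the plane. If $D(z)=D(z_n)=0$, then $\beta_{0,n}$ annihilates $E^s(z)$. Suppose $D=0$ on a set of positive measure. Two applications of Poincaré recurrence give $n,j\ge1$ such that both $\beta_{0,n}$ and $\beta_{j,n}$ annihilate $E^s$ on a set of positive measure. On this set $\beta_{0,n}\wedge\beta_{j,n}=0$.

The zero set of a nonzero analytic function is a countable union of points and smooth arcs. Points have no mass. Neither do arcs: by (F4), at almost every point of an arc of positive mass, the arc would accumulate on that point within both its stable and its unstable leaf. It would then be tangent to both $E^s$ and $E^u$. Therefore

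$$\beta_{0,n}\wedge\beta_{j,n}\equiv0\quad\text{on the whole plane}.\tag{18}$$

We contradict (18) at large amplitude. Rescale $s=R\tilde s$ and $\tilde t=Rt$, with $R\to\infty$. The autonomous part of (15) tends to a pure quartic oscillator. Let $(I,\vartheta)$ be the action-angle variables of this autonomous part near a fixed orbit of the limit. They depend smoothly on $R^{-2}$. The frequency has $\omega'(I)$ bounded away from zero, since $\omega\propto I^{1/3}$ in the limit.

The drive perturbs the rescaled vector field by $O(R^{-3})$ in $C^1$. For bounded $t$, the action therefore changes by $O(R^{-2})$, and tangent vectors obey

$$\frac{d}{dt}(R\,\delta I)=O\!\left(\frac{|R\,\delta I|+|\delta\vartheta|}{R}\right),\qquad\frac{d}{dt}\delta\vartheta=\omega'R\,\delta I+O\!\left(\frac{|R\,\delta I|+|\delta\vartheta|}{R}\right).$$

The initial vectors $(R\,\delta I,\delta\vartheta)=(0,1)$ and $(1,0)$ give $\delta\vartheta=1+o(1)$ and $\delta\vartheta=\omega't+o(1)$, respectively. In both cases $\delta I=o(1)$.

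The angle rotates at a speed of order $R$, and the angular mean of $(d\tilde s/d\tilde t)\,\partial_\vartheta\tilde s$ is $I$. So $\beta_{j,n}$ takes on these two vectors the values

$$R^3I\,[n+o(1)],\qquad R^3I\omega'\,[jn+n^2/2+o(1)].$$

The wedge product in (18) then has magnitude $R^6I^2|\omega'|\,jn^2[1+o(1)]\ne0$. This proves the claim.

**Step 2: unstable displacements give both signs.** Let $s_w(t)$ be the frictionless solution starting at $w$. For $w'\in W^u(w)$ define

$$k(w,w')=\int_{-\infty}^{\infty}e^{-\rho t}\,[s_{w'}(t)-s_w(t)]\,dt.\tag{19}$$

By (F3) and (4), this converges for $0<\rho<\lambda$ and is continuous along the leaf. It satisfies

$$k(w,w'')=k(w,w')+k(w',w''),\qquad k(Pw,Pw')=e^\rho k(w,w').$$

Let $\Sigma(w)\subset W^u(w)$ be the support of $\mu^u$. Call $\rho$ *exceptional* if $k(w,\cdot)=0$ on $\Sigma(w)$ for almost every $w$. Suppose exceptional values accumulated inside $(0,\lambda)$. Then for some $w'\ne w$ the two-sided Laplace transform (19), which is analytic in $0<\mathrm{Re}\,\rho<\lambda$, would vanish identically. This forces $s_{w'}=s_w$, which is impossible. The exceptional set is thus discrete.

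Fix a nonexceptional $\rho<h$, and choose $\lambda'<\lambda$ with $\rho/\lambda'<h/\lambda$. On some set of positive measure, each point has a partner in $\Sigma$ for which $|k|$ is bounded below and the constant in (F3) is bounded above. Almost every $w$ visits this set at infinitely many times $N$. Pulling the partners back gives points $w'_N\in\Sigma(w)$ with

$$\mathrm{dist}(w,w'_N)\le Ce^{-\lambda'N},\qquad|k(w,w'_N)|\ge C^{-1}e^{-\rho N},\tag{20}$$

where distance is measured along the leaf.

We claim that $k(w,\cdot)$ takes both signs on each half of $W^u(w)$, for almost every $w$. The property is invariant, so otherwise it fails almost everywhere. Assume this, and parametrize a typical leaf by arclength $x$. Consider the four sets of points $x$ for which $k(x,x')$ has a prescribed weak sign for all $x'$ on a prescribed side. They are closed and cover $\mu^u$-almost every point, so they cover $\Sigma$. By Baire's theorem, one of them contains a nonempty relatively open interval of $\Sigma$. On that part of $\Sigma$, the function $k(w,\cdot)$ is monotone.

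Extend it monotonically across the gaps, and differentiate the resulting Stieltjes measure with respect to $\mu^u$. The derivative is finite at $\mu^u$-almost every $x$ in the interval. With (F4), this gives

$$|k(x,x')|\le|x-x'|^{\,h/\lambda-o(1)}\qquad(x'\in\Sigma,\ x'\to x).$$

This contradicts (20), because $\rho/\lambda'<h/\lambda$, and the claim follows.

The pullback used for (20) now applies to partners of either sign on either side. Hence, for almost every $w$, *both signs occur arbitrarily close to $w$ on each side*.

**Step 3: friction attains these displacements.** Take $\delta$ small, with $2\delta<\lambda$ and $\rho<\lambda-\delta$. By Lusin's theorem there is a compact set of positive measure on which $U$ is continuous, $\ell\le\ell_0$, and (F3) and the conclusion of Step 2 hold. Put $\Pi_n=\prod_{i<n}u(z_i)$. For almost every $z$, choose return times $N\to\infty$ to this set such that $z_N\to w$ and $\Pi_N$ has constant sign.

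Write $\Delta_n=U(z_n)y_n$ and $\ell_n=\ell(z_n)$. Taylor's formula gives

$$y_{n+1}=\mathrm{diag}(u(z_n),v(z_n))\,y_n+\gamma g_n+O\big(\ell_n(|y_n|^2+\gamma^2)\big),\qquad|g_n|\le C\ell_n.\tag{21}$$

For $n\le N$ we have $\ell_n\le\min\{\ell(z)e^{\delta n},\ \ell_0e^{\delta(N-n)}\}$.

The linear part of (21) has size at most $C(z)\gamma|\Pi_n|$. Its unstable coordinate is $\gamma\Pi_nc_n$, where

$$c_n=\sum_{i<n}g_i^u/\Pi_{i+1}\longrightarrow c.$$

Since $P$ preserves area, the Wronskian in (17) at time $n$ is a fixed nonzero multiple of $c_n$. Step 1 therefore gives $c\ne0$.

Let $0\le\gamma\le\eta/|\Pi_N|$, and suppose $|y_i|\le K\gamma|\Pi_i|$ for $i<n\le N$, with $K\ge1$. The quadratic terms contribute to $y_n$ at most

$$CK^2\gamma|\Pi_n|\sum_{i<N}\ell_i\gamma|\Pi_i|\le CK^2\gamma|\Pi_n|\,\eta\ell_0\sum_{j\ge1}e^{-(\lambda-2\delta)j}\le C'K^2\eta\,\gamma|\Pi_n|.$$

Choose $K\ge2C(z)$, and then $\eta$ small, both independent of $N$. Induction gives, for large $N$,

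$$|y_n|\le K\gamma|\Pi_n|\quad(n\le N),\qquad|y_N^u-c\gamma\Pi_N|\le\tfrac12|c\gamma\Pi_N|.\tag{22}$$

Take any small $\xi$ with the sign of $c\Pi_N$. By the intermediate value theorem there is $\gamma_N\in(0,\eta/|\Pi_N|]$ with $y_N^u=\xi$. For this friction, (22) gives

$$|\Delta_{N-j}|\le\frac{2K|\xi|}{|c|}\,e^{-(\lambda-\delta)j}\qquad(0\le j\le N).\tag{23}$$

By (F3), every limit point of $P_{\gamma_N}^Nz$ is the point $w'$ of the local leaf of $w$ with unstable coordinate $\xi$. As $\xi$ varies, $w'$ fills a one-sided neighborhood of $w$.

Now shift the time origin in (15) by $N$. For negative times, (23) and $\rho<\lambda-\delta$ give an integrable bound on the weighted difference of the two orbits. For positive times, such a bound comes from (4), restarted at time $N$. Dominated convergence yields

$$e^{\rho N}E(\gamma_N/\rho)\longrightarrow-\rho\,k(w,w').\tag{24}$$

By Step 2, $\xi$ can be chosen to make this limit positive, or to make it negative. Finally, $\gamma_N\le\eta e^{-(\lambda-\delta)N}$ implies $e^{-\rho N}\ge(\gamma_N/\eta)^{\rho/(\lambda-\delta)}$. This proves (16) for $\alpha>\rho/(\lambda-\delta)$. Letting $\delta\to0$ along a sequence completes the proof. ∎

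Part (b) is not vacuous. For small $G\ne0$, Melnikov's method gives $P$ a horseshoe [18], and hence ergodic measures with $h>0$. The theorem applies to them for all nonexceptional barrier frequencies below $h$. That the chaotic set has positive *area* is supported by the phase portraits of [5]. We neither prove nor use this.

## IV. Conclusion

We have shown that in the model of Bag, Gupta and Ray the effect of friction on tunneling is not classified by whether the subsystem is chaotic. For a slow, weakly coupled subsystem released from rest, its sign is that of the initial force, which agrees with all six reported cases. At strong friction, tunneling increases toward its frozen value by a $(\ln\Gamma)/\Gamma$ law whenever that value is below one half.

Chaos changes the character of the weak-coupling response when its Lyapunov exponent exceeds the barrier frequency. Linear response then gives way to infinitely many alternations of enhancement and suppression, with Hölder exponent equal to the ratio of the barrier frequency to the Lyapunov exponent.

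These results concern the mixed quantum-classical model, and the threshold theorem takes weak coupling before weak friction. It remains open whether exceptional barrier frequencies actually occur, and how many alternations survive when the subsystem is quantized.

## References

1. A. M. Kowalski, A. Plastino and A. N. Proto, Phys. Rev. E **52**, 165 (1995).
2. A. O. Caldeira and A. J. Leggett, Ann. Phys. **149**, 374 (1983).
3. O. Bohigas, S. Tomsovic and D. Ullmo, Phys. Rep. **223**, 43 (1993); A. Shudo, arXiv:2604.12926.
4. B. C. Bag, B. C. Gupta and D. S. Ray, Phys. Lett. A **255**, 65 (1999); arXiv:chao-dyn/9911019.
5. W. A. Lin and L. E. Ballentine, Phys. Rev. Lett. **65**, 2927 (1990).
6. G. W. Ford, J. T. Lewis and R. F. O'Connell, Phys. Lett. A **128**, 29 (1988); **158**, 367 (1991).
7. L. H. Yu, arXiv:hep-th/9605081; Sh. Matsumoto and M. Yoshimura, arXiv:hep-ph/0006019; A. Isar, A. Sandulescu and W. Scheid, arXiv:quant-ph/0701131.
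8. S. V. Mousavi and S. Miret-Artés, arXiv:1801.09137, and references therein; P. A. Golovinski, arXiv:1905.04591.
9. S. Kohler, R. Utermann, P. Hänggi and T. Dittrich, Phys. Rev. E **58**, 7219 (1998).
10. T. Bartsch, R. Hernandez and T. Uzer, Phys. Rev. Lett. **95**, 058301 (2005).
11. J. L. Kaplan, J. Mallet-Paret and J. A. Yorke, Ergodic Theory Dynam. Systems **4**, 261 (1984); B. R. Hunt, E. Ott and J. A. Yorke, Phys. Rev. E **55**, 4029 (1997); D. Hadjiloucas, M. Nicol and C. Walkden, Ergodic Theory Dynam. Systems **22**, 469 (2002); L. J. Díaz, K. Gelfert, M. Gröger and T. Jäger, arXiv:1702.06416; S. Marmi and D. Smania, arXiv:2601.15105.
12. H. Ren and W. Shen, arXiv:2007.04312.
13. N. G. van Kampen, Phys. Norv. **5**, 279 (1971).
14. R. Dieckerhoff and E. Zehnder, Ann. Scuola Norm. Sup. Pisa (4) **14**, 79 (1987).
15. Ya. B. Pesin, Russ. Math. Surveys **32**(4), 55 (1977).
16. A. Katok and L. Mendoza, Supplement to A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).
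17. F. Ledrappier and L.-S. Young, Ann. Math. **122**, 509 and 540 (1985).
18. P. Holmes, Phil. Trans. R. Soc. A **292**, 419 (1979).
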